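\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Pl}{\mathbf{Pl}}
\newcommand{\YT}{\mathbf{YT}}
\newcommand{\Cols}{\mathbf{Col}}
\newcommand{\Rows}{\mathbf{Row}}
\newcommand{\rd}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Plactic braidings: a proof by running maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schensted product of two columns has at most two columns, and likewise for rows. Lebed proved that the resulting maps on pairs are idempotent solutions to the Yang--Baxter equation, and that each of them determines the plactic monoid. We give a short proof, which treats rows and columns at once. In terms of counting functions, both maps are given by a running maximum, and each side of the equation is identified by one comparison between two such maxima. No bumping route is followed, and no iterated maximum is computed. The only result on tableaux that we assume is Knuth's cross-section theorem.
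\end{abstract}

\maketitle

\section{Introduction}

A \emph{row} over a totally ordered alphabet $A$ is a non-decreasing word, and a \emph{column} is a strictly decreasing one. The empty word $e$ counts as both. Young tableaux can be assembled from either kind of word, and Schensted's insertion~\cite{Sch} equips the set $\YT_A$ of tableaux with an associative product~$\ast$. Knuth~\cite{Knu} identified this monoid with the \emph{plactic monoid} $\Pl_A$, the quotient of $A^*$ by the relations
\begin{equation}\label{E:Knuth}
acb\sim cab\quad(a\le b<c),\qquad\qquad bac\sim bca\quad(a<b\le c).
\end{equation}

The product of two columns has at most two columns. Listing them from left to right, with empty columns at the end if needed, one gets a map $\sigma_C$ on pairs of columns. Rows, listed from the top with empty rows in front, give a map $\sigma_R$. Building on work of Lopatkin~\cite{Lop}, Lebed~\cite{Leb} proved that both maps are idempotent \emph{braidings}, that is, idempotent solutions to the \emph{Yang--Baxter equation}
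\begin{equation}\label{E:YBE}
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\qquad\text{where }\sigma_1=\sigma\times\Id,\quad\sigma_2=\Id\times\sigma.
\end{equation}
She also showed that each of them makes $\YT_A\times\NN_0$ a braided commutative monoid, and has $\Pl_A$ as its reduced structure monoid. We reprove all these statements for an arbitrary~$A$ (Theorems~\ref{T:YBE}, \ref{T:Decorated} and~\ref{T:Structure}).

The difficulty lies in~\eqref{E:YBE}. Knuth's theorem shows that two sequences of moves which both reach a tableau reach the same one, but it does not say that three moves are enough. Lebed proves this by comparing the positions of the bumped letters in successive insertions. Dehornoy and Guiraud~\cite{DG} deduce the column case, as a normalisation ``of class $(3,3)$'', from the Gr\"obner--Shirshov computations of~\cite{BCCL}. For the column presentation, see also~\cite{CGM,AR} and the case analysis in~\cite{HM}. Another route goes through crystal operations on matrices~\cite{vL}, or through their continuous counterparts, the Pitman transforms. The braid relations for the latter are due to Biane, Bougerol and O'Connell~\cite[\S2]{BBO}; see~\cite[\S2.5]{BS} for a recent discrete version. The proof in~\cite{BBO} finds a closed formula for the iterated transforms, by means of an identity between nested extrema which depends on where they are attained.

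We keep Lebed's plan of showing that both sides of~\eqref{E:YBE} produce a tableau, and change the way this is done. Sections~\ref{S:Subwords} and~\ref{S:Two} write $\sigma_C$ and $\sigma_R$ as one running maximum. This formula is not new: it is a discrete Pitman transform, whose link with Schensted's algorithm is studied in~\cite{OC}, and Lecomte~\cite[Lemma~4.1]{Lec} obtains it for columns in the same way as we do. Our contribution is Section~\ref{S:Three}. There we observe that the maximum occurring in a second move never has to be evaluated. It is bounded by the maximum from the first move, and this bound alone settles the matter. Section~\ref{S:Words} draws the consequences for $\Pl_A$, following the general theory of idempotent braidings from~\cite{LebId}; the proofs are included. The explicit cohomology computations of~\cite{Leb} and its results on crystal reflections are not revisited.

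\section{Tableaux and monotone subwords}\label{S:Subwords}

Tableaux are drawn in the French way. The \emph{row reading} of a tableau is the concatenation of its rows from top to bottom. Its \emph{column reading} is the concatenation of its columns from left to right. The following is classical; see~\cite[Chapters~1--3]{Ful} or~\cite{LLT}.

\begin{theorem}[Knuth, \cite{Knu}]\label{T:Knuth}
The two readings of a tableau are equivalent under~\eqref{E:Knuth}. Every word $w$ is equivalent to the readings of exactly one tableau $P(w)$, and $P(v)\ast P(w)=P(vw)$.
\end{theorem}

From now on, \emph{line} means either ``column'' throughout, or ``row'' throughout. The lines of the other kind are called \emph{transverse}. The lines of a tableau are numbered from its corner, so the first one is the leftmost column or the bottom row. For lines $x_1,\dots,x_k$, put
\[
\rd{x_1,\dots,x_k}=x_1\cdots x_k\ \text{ for columns},\qquad
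\rd{x_1,\dots,x_k}=x_k\cdots x_1\ \text{ for rows}.
\]
A tuple is \emph{normal} if it lists the lines of a tableau in order, possibly followed by empty lines. This holds if and only if each pair of adjacent entries is normal. The word of a normal tuple is a reading of its tableau, so Theorem~\ref{T:Knuth} gives:
\begin{equation}\label{E:Unique}
\text{normal tuples of the same length with equivalent words are equal.}
\end{equation}

Each verification in Sections~\ref{S:Subwords}--\ref{S:Three} involves finitely many letters. We may thus assume there that the letters are positive integers. The next lemma is Schensted's~\cite{Sch}, and we recall its standard proof. Subwords need not be contiguous.

\begin{lemma}\label{L:Schensted}
Let $L_t(w)$ be the maximal length of a subword of $w$ which is a line and has all its letters $\le t$. Then the first line of $P(w)$ has exactly $L_t(w)$ letters $\le t$.
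\end{lemma}

\begin{proof}
A relation~\eqref{E:Knuth} exchanges two adjacent letters $a<c$, so it affects only the subwords using both. In a row subword, replace $ac$ with $ab$ for the first relation, and with $bc$ for the second. In a column subword, replace $ca$ with $cb$ and $ba$ respectively. The result is a line of the same length in the new word, still with letters $\le t$. Hence $L_t$ is invariant, and we may take for $w$ the reading of $P(w)$ by transverse lines. A line subword takes at most one letter from each of them. Their smallest letters form such a subword, namely the first line of $P(w)$.
\end{proof}

\section{Two lines}\label{S:Two}

Let $x,y$ be lines. A transverse subword of $\rd{x,y}$ has at most two letters. By Lemma~\ref{L:Schensted}, applied to transverse lines, $P(\rd{x,y})$ has at most two lines. So there is a unique normal pair $\tau(x,y)$ whose word is equivalent to $\rd{x,y}$. The map $\tau$ is idempotent, and its fixed points are the normal pairs. For columns, $\tau$ is $\sigma_C$. For rows, it is $\sigma_R$ conjugated by the flip.

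Identify a line $x$ with its \emph{counting function}
\[
x(t)=\#\{\text{letters of $x$ which are}\le t\},\qquad t\in\ZZ.
\]
Put $\delta=0$ for columns and $\delta=1$ for rows. On functions $\ZZ\to\ZZ$ vanishing for $t\le0$, define the \emph{shift} and the \emph{running maximum}:
\[
(Sf)(t)=f(t-\delta),\qquad\qquad (Mf)(t)=\max_{s\le t}f(s).
\]
Both preserve the pointwise order, and $S$ is linear. The function $Mf$ is non-decreasing, and equals $f$ when $f$ is non-decreasing. Further,
\begin{equation}\label{E:Normal}
(x,y)\text{ is normal}\qquad\Longleftrightarrow\qquad y\le Sx.
\end{equation}
Indeed, both sides say that whenever $y$ has an $i$th smallest letter $a$, the line $x$ has an $i$th smallest letter, which is at most $a-\delta$.

\begin{lemma}\label{L:Formula}
One has $\tau(x,y)=(x+m,\,y-m)$, where $m=M(y-Sx)$. In particular,
\begin{equation}\label{E:Bound}
y-m\le Sx.
\end{equation}
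\end{lemma}

\begin{proof}
Fix $t\ge1$. For any $s\le t$, the letters of $y$ which are $\le s$ and the letters of $x$ lying in $(s-\delta,t]$ form a line subword of $\rd{x,y}$. Every line subword with letters $\le t$ is contained in one of these: take for $s$ its largest letter coming from $y$, or $0$ if there is none. By Lemma~\ref{L:Schensted}, the first component of $\tau(x,y)$ takes at $t$ the value
\[
\max_{s\le t}\bigl(y(s)+x(t)-x(s-\delta)\bigr)=x(t)+m(t).
\]
The two components add up to $x+y$, since~\eqref{E:Knuth} only permutes letters. Finally, \eqref{E:Bound} is the inequality $f\le Mf$ for $f=y-Sx$.
\end{proof}

\begin{example}
Take the columns $x=52$ and $y=431$. At $t=1,\dots,5$, the values of $y-Sx$ are $1,0,1,2,1$, and those of $m$ are $1,1,1,2,2$. So the letters $1$ and $4$ pass from $y$ to $x$, and $\sigma_C(52,431)=(5421,3)$.
\end{example}

\section{Three lines}\label{S:Three}

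Put $\tau_1=\tau\times\Id$ and $\tau_2=\Id\times\tau$. In the language of~\cite{DG}, the following are the two domino rules.

\begin{proposition}\label{PR:Domino}
Let $x,y,z$ be lines.
\begin{enumerate}
\item If $(x,y)$ is normal, then so is $\tau_1\tau_2(x,y,z)$.
\item If $(y,z)$ is normal, then so is $\tau_2\tau_1(x,y,z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pair to which $\tau$ is applied last is normal, so only the other pair needs checking. Let $m$ and $m'$ be the functions given by Lemma~\ref{L:Formula} for the first and the second move.

(1) The resulting triple is $(x+m',\ y+m-m',\ z-m)$. Since $y\le Sx$,
\[
m'=M(y+m-Sx)\le Mm=m.
\]
With~\eqref{E:Bound}, this gives $z-m\le Sy\le S(y+m-m')$.

(2) The resulting triple is $(x+m,\ y-m+m',\ z-m')$. Since $z\le Sy$,
\[
m'=M(z-Sy+Sm)\le MSm=Sm.
\]
With~\eqref{E:Bound}, this gives $y-m+m'\le Sx+Sm=S(x+m)$.

In both cases, \eqref{E:Normal} concludes.
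\end{proof}

\begin{theorem}\label{T:YBE}
For any totally ordered alphabet $A$, the maps $\sigma_C$ and $\sigma_R$ are idempotent braidings on the set $\Cols_A$ of columns and on the set $\Rows_A$ of rows, respectively.
\end{theorem}

\begin{proof}
In the image of $\tau_1$ the first pair is normal, and in the image of $\tau_2$ the second one is. By Proposition~\ref{PR:Domino}, the triples $\tau_1\tau_2\tau_1(x,y,z)$ and $\tau_2\tau_1\tau_2(x,y,z)$ are therefore normal. Their words are equivalent to $\rd{x,y,z}$, so they are equal by~\eqref{E:Unique}. Idempotency was noted in Section~\ref{S:Two}. Conjugation by the flip preserves both properties.
\end{proof}

\section{From lines to the plactic monoid}\label{S:Words}

Let $(X,\sigma)$ be $(\Cols_A,\sigma_C)$ or $(\Rows_A,\sigma_R)$. We now write tuples of lines as words in $X^*$, in reading order; for rows, this reverses the previous order. Denote by $\sigma_i$ the map $\sigma$ applied in positions $i,i+1$. The normal words are those fixed by all the $\sigma_i$. Such a word consists of the lines of a tableau $T$ and of $\alpha\ge0$ copies of $e$, placed last for columns and first for rows. We identify it with the \emph{decorated tableau} $(T,\alpha)\in\YT_A\times\NN_0$. Its length is $|(T,\alpha)|=\ell(T)+\alpha$, where $\ell(T)$ is the number of lines of $T$.

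A \emph{braided commutative monoid} is a monoid with product $\mu$ and a braiding $\beta$, such that $\beta$ is the flip on pairs containing the unit, $\mu\beta=\mu$, and
\begin{equation}\label{E:Compat}
\beta(\mu\times\Id)=(\Id\times\mu)\beta_1\beta_2,\qquad
\beta(\Id\times\mu)=(\mu\times\Id)\beta_2\beta_1.
\end{equation}

\begin{theorem}\label{T:Decorated}
For either kind of line, $\YT_A\times\NN_0$ is a braided commutative monoid with unit $(\emptyset,0)$. The product of $u=(T_1,\alpha_1)$ and $v=(T_2,\alpha_2)$ is
\[
u\ast v=\bigl(T_1\ast T_2,\ \alpha_1+\alpha_2+\ell(T_1)+\ell(T_2)-\ell(T_1\ast T_2)\bigr).
\]
The braiding sends $(u,v)$ to the pair $(v',u')$ obtained by cutting the normal word $u\ast v$ into a prefix $v'$ of length $|v|$ and a suffix $u'$ of length $|u|$.
\end{theorem}

\begin{proof}
For arbitrary words $u,v\in X^*$ of lengths $p,q$, let $\beta(u,v)=(v',u')$ be the result of passing every entry of $v$ across every entry of $u$. That is, $|v'|=q$ and $v'u'=\beta_{p,q}(uv)$, where
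\[
\beta_{p,q}=(\sigma_q\cdots\sigma_{p+q-1})\cdots(\sigma_2\cdots\sigma_{p+1})(\sigma_1\cdots\sigma_p),
\]
and $\beta_{p,q}=\Id$ if $pq=0$. Any two reduced expressions of a permutation are connected by the braid and commutation relations~\cite[Ch.~IV, \S1.5]{Bou}. By Theorem~\ref{T:YBE}, they give the same composite of the~$\sigma_i$. Hence $\beta$ satisfies~\eqref{E:YBE}, satisfies~\eqref{E:Compat} with $\mu$ the concatenation, and
\begin{equation}\label{E:Slide}
\beta_{p,q}\,\sigma_i=\sigma_{q+i}\,\beta_{p,q}\quad(1\le i<p),\qquad
\beta_{p,q}\,\sigma_{p+j}=\sigma_j\,\beta_{p,q}\quad(1\le j<q).
\end{equation}
Indeed, in each of these identities the two sides are reduced expressions of one permutation. Let $\approx$ be the congruence on $X^*$ generated by $w\approx\sigma_i(w)$. By~\eqref{E:Slide}, $\beta$ descends to the quotient $N=X^*/{\approx}$. Since $v'u'\approx uv$, it makes $N$ a braided commutative monoid.

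Suppose that $u$ and $v$ are normal and non-empty. Then $v'u'$ is normal. It is fixed by the $\sigma_i$ with $i\ne q$ because of~\eqref{E:Slide}, and by $\sigma_q$ because this idempotent is the last map applied in $\beta_{p,q}$. By induction on the length, every $\approx$-class thus contains a normal word. This word is unique by~\eqref{E:Unique}, since $\approx$ preserves the length and the Knuth class. So $N$ is identified with $\YT_A\times\NN_0$. For normal $u,v$, the normal word $v'u'$ has length $p+q$ and tableau $T_1\ast T_2$. This gives the stated product and braiding.
\end{proof}

The \emph{reduced structure monoid} $\mathbf{M}(X,\sigma,e)$ is generated by $X$, subject to $e=1$ and to $xy=x'y'$ whenever $\sigma(x,y)=(x',y')$.

\begin{theorem}\label{T:Structure}
Concatenation of lines induces monoid isomorphisms
\[
\mathbf{M}(\Cols_A,\sigma_C,e)\ \simeq\ \Pl_A\ \simeq\ \mathbf{M}(\Rows_A,\sigma_R,e).
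\]
\end{theorem}

\begin{proof}
The defining relations hold in $\Pl_A$, and letters are lines, so we get a surjection $\mathbf{M}(X,\sigma,e)\to\Pl_A$. Its source is the quotient of $N$ by $e=1$. Each element is therefore represented by a normal word without~$e$, that is, by a tableau. Distinct tableaux have distinct images by Theorem~\ref{T:Knuth}.
\end{proof}

In particular, $\sigma$ determines the Schensted product. To get $T_1\ast T_2$, cross the lines of $T_1$ with those of $T_2$ using $\beta$, and erase the empty lines.

\begin{remark}
The cohomological application in~\cite{Leb} now follows as it does there. Let $\sigma$ be an idempotent braiding on a set $X$. An element $e\in X$ is a \emph{pseudo-unit} if $\sigma(e,x)$ and $\sigma(x,e)$ lie in $\{(e,x),(x,e)\}$ for all~$x$, and deleting an $e$ from a normal word leaves it normal. In this situation, by~\cite{LebId}, the Hochschild cohomology of $\mathbf{M}(X,\sigma,e)$ and the braided cohomology of $(X,\sigma,e)$, with coefficients in a commutative ring $\Bbbk$ on which the monoid acts by a character $\varepsilon$, are isomorphic graded algebras. The empty line is clearly a pseudo-unit. So Theorems~\ref{T:YBE} and~\ref{T:Structure} give
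\[
H^*(\Cols_A,\sigma_C,e;\Bbbk,\varepsilon)\ \simeq\ H^*(\Pl_A;\Bbbk,\varepsilon)\ \simeq\ H^*(\Rows_A,\sigma_R,e;\Bbbk,\varepsilon).
\]
\end{remark}

\end{document}
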